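\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}\def\R{{\mathbf R}}\def\Z{{\mathbf Z}}\def\Q{{\mathbf Q}}\def\A{{\mathbf A}}
\def\kk{{\mathbf k}}\def\ee{{\mathbf e}}\def\mm{{\mathbf m}}\def\nn{{\mathbf n}}
\def\Qab{{\mathbf Q}^{\mathrm{ab}}}
\def\g{{\mathfrak g}}\def\p{{\mathfrak p}}
\def\Wh{{\mathcal W}}\def\Hh{{\mathcal H}}\def\Ee{{\mathcal E}}\def\Bb{{\mathcal B}}\def\Ss{{\mathcal S}}
\def\Vm{{\mathbb V}}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
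\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Modular forms and Eisenstein series on orthogonal groups of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack defined modular forms on $\SO(3,n+1)$ and proved that the degenerate Eisenstein series of even weight $\ell>n+1$ have algebraic Fourier coefficients when $4\mid n+2$. We extend this theorem to the rational orthogonal groups $\Or(p,q)$ and to the parabolic that stabilizes an isotropic $r$-space, for any $r\le p/2$. We define modular forms of genus $r$, and prove a multiplicity one theorem that gives them scalar Fourier coefficients. We then prove, for every weight $\ell\ge2$, level and character, that a degenerate Eisenstein series with algebraic inducing data has algebraic Fourier coefficients whenever it is a modular form. No convergence is assumed, and the point of evaluation may lie to the left of the center of the functional equation.
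\end{abstract}
\maketitle

\section{Introduction}
The groups $\SO(3,n+1)$, $n\ge3$, have no holomorphic modular forms, but Pollack \cite{Pol22} found on them a class of vector-valued automorphic forms whose Fourier coefficients are numbers. His main theorem is that the degenerate Eisenstein series of even weight $\ell$ have algebraic Fourier coefficients, provided that $4$ divides $n+2$ and that $\ell>n+1$, which is the range of absolute convergence. Outside this range he treats the spherical series of weight $8$ on $\SO(3,11)$ and of weight $4k$ on $\SO(3,8k+3)$. Kim and Yamauchi \cite{KY25} have since computed the coefficients and bounded their denominators, for the spherical series of even weight $\ell>n+1$ on the groups that split at all finite places, including those with $n$ odd. Kim and Shan \cite{KS26} proved an analogue on $\mathrm U(2,n)$.

Here we remove the hypotheses on the dimension and on convergence, and we let the signature and the parabolic vary. More precisely, we
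\begin{enumerate}
\item define modular forms of \emph{genus} $r$ on $\Or(p,q)$, for $2r\le p$, and show that they have scalar Fourier coefficients;
\item prove that every degenerate Eisenstein series with algebraic inducing data which is such a modular form has algebraic Fourier coefficients.
\end{enumerate}

Let $V$ be a rational quadratic space of signature $(p,q)$ and let $G=\Or(V)$. Fix integers $\ell\ge2$ and $r\ge1$, with $2r\le p$ and with $r$ at most the Witt index of $V$. Put
\[\kappa=\ell+\frac{p-q}{2},\qquad s_\ell=\ell+p-r-1.\]
Let $\Vm$ be the representation of $K=\Or(p)\times\Or(q)$ that factors through $\Or(p)$ and has highest weight $(\ell,\dots,\ell,0,\dots,0)$, with $r$ nonzero entries. A \emph{modular form} of genus $r$ and weight $\ell$ is a $\Vm$-valued automorphic function $\varphi$ on $G(\A)$ such that
\begin{enumerate}
\item $\varphi(gk)=k^{-1}\varphi(g)$ for $k\in K$;
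\item $D_\ell\varphi=0$, where $D_\ell$ is the first order operator of subsection \ref{subsec:def}.
\end{enumerate}
For $(p,r)=(2,1)$, $(3,1)$ and $(4,2)$ one recovers, respectively, holomorphic modular forms, the forms of \cite{Pol22}, and the quaternionic modular forms of \cite{Pol20}.

Our first result concerns Fourier coefficients. Let $P=MN$ be the stabilizer of an isotropic $r$-space, so that $M\simeq\GL_r\times\Or(V')$. A tuple $\eta\in V'(\Q)^r$ defines a character of $N$, and hence a Fourier coefficient $\varphi_\eta$. We call $\eta$ a \emph{frame} if its entries are linearly independent; for $r=1$ this just means $\eta\neq0$. Let $N_1$ be the unipotent radical of the stabilizer of an isotropic line, whose Levi subgroup is $\GL_1\times\Or(V_1)$. The functions $\Wh_\eta$ below are explicit Bessel integrals of matrix argument; see Definition \ref{def:W}.

\begin{theorem}\label{thm:FE}
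Let $\varphi$ be a modular form of genus $r$ and weight $\ell$, and $\eta\in V'(\Q)^r$ a frame. Then $\varphi_\eta=0$ unless the Gram matrix of $\eta$ is positive semidefinite, and in that case
\[\varphi_\eta(g_fg_\infty)=a_\varphi(\eta)(g_f)\,\Wh_\eta(g_\infty)\]
with $a_\varphi(\eta):G(\A_f)\to\C$ locally constant. If $V$ has Witt index at least $2r$, the functions $a_\varphi(\eta)$ determine $\varphi$. The constant term of $\varphi$ along $N_1$ is a sum $\varphi^\flat+\varphi^\sharp$ of two functions, homogeneous of degrees $r$ and $s_\ell$ under $\R_{>0}\subseteq\GL_1(\R)$.
\end{theorem}

We turn to Eisenstein series. Let $\chi$ be a Hecke character of finite order with $\chi_\infty=\sgn^\ell$, and let $\nu:P\to\GL_1$ be the determinant on $\GL_r$. A section $f(g,s)$ of the non-normalized induction $Ind_{P(\A_f)}^{G(\A_f)}(\chi(\nu)|\nu|^s)$ gives a $\Vm$-valued Eisenstein series $E_\ell(g,f,s)$, which we normalize in \eqref{eq:E}. It converges absolutely at $s=s_\ell$ only when $\ell>q$.

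Fix a field $\kk$ with $\Qab\subseteq\kk\subseteq\C$, for instance $\Qab$ or $\overline\Q$. We say that $f$ is \emph{$\kk$-rational} if it is holomorphic near $s_\ell$ and $f(\cdot,s_\ell)$ is $\kk$-valued. If moreover $E_\ell(g,f,s)$ is regular at $s_\ell$ and its value there is a modular form, we call that value an \emph{Eisenstein form over $\kk$}. This class is stable under right translation by $G(\A_f)$. An Eisenstein form of genus zero over $\kk$ is, by convention, a constant in $\kk$. Set
\[\lambda(\chi)=\Gamma_\R(2\ell+p-2r)\,L(\ell+p-2r,\chi),\qquad \Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2).\]
The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $\varphi$ be an Eisenstein form over $\kk$, of any genus $r\ge1$ and any weight $\ell\ge2$.
\begin{enumerate}
\item All the functions $a_\varphi(\eta)$ are $\kk$-valued.
\item On $\Or(V_1)$, the function $\varphi^\flat$ is zero or an Eisenstein form of genus $r$ over $\kk$. Moreover $\varphi^\sharp=\lambda(\chi)\varphi_1+\lambda(\chi^{-1})\varphi_2$, where $\varphi_1,\varphi_2$ are Eisenstein forms of genus $r-1$ over $\kk$. One can take $\varphi_2=0$ unless $2\kappa=r+1$ and $\chi^2\ne1$.
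\end{enumerate}
\end{theorem}

Part (2), which is made precise in section \ref{sec:const}, can be iterated. The next result says when Eisenstein forms exist. The center of the functional equation corresponds to $\kappa=(r+1)/2$.

\begin{theorem}\label{thm:exist}
Suppose $\kappa\ge(r+1)/2$; if $\chi^2=1$, suppose also $\kappa\ne(r+2)/2,(r+3)/2$. Then every $\kk$-rational section defines an Eisenstein form $\varphi$. Its denominators are bounded, in the sense that for fixed $g_f$ the numbers $a_\varphi(\eta)(g_f)$ generate a finitely generated $\Z$-module. On the other hand, if $\kappa<0$, then zero is the only Eisenstein form.
\end{theorem}

In the remaining weights the value may or may not be a modular form; section \ref{sec:one} gives an example of each kind. We do not classify the sections for which it is, but Theorem \ref{thm:main} applies to all of them. We also do not treat weight one, and for $r\ge2$ we attach no coefficients to linearly dependent tuples $\eta$. For the groups of \cite{Pol22} the two theorems give the following.

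\begin{corollary}\label{cor:three}
Let $V$ have signature $(3,n+1)$ and Witt index three, let $\ell\ge2$ be even, and let $\Phi_f$ be $\overline\Q$-valued. If the series $\pi^{-\ell}E_\ell(g,\Phi_f,s)$ of \cite{Pol22} is regular at $s=\ell+1$ and is a modular form there, then it has $\overline\Q$-valued Fourier coefficients in the sense of \emph{loc.\ cit.} This hypothesis holds for all $\Phi_f$ when $\ell>n/2+1$ and when $\ell=n/2$.
\end{corollary}

The proofs use the theta correspondence with $\Sp_{2r}$, and several ingredients are known. The identity between degenerate Eisenstein series and theta lifts of Siegel Eisenstein series is due to Kudla and Rallis \cite{KR94}, as is the argument for its convergence. Kiefer \cite{Kie21a,Kie21b} studied this identity on $\Or(2,n)$. For $r=1$, Fourier expansions of theta lifts were computed by Oda \cite{Oda77}, Borcherds \cite{Bor98}, Miyazaki--Saito \cite{MS23} and Kim--Yamauchi \cite{KY26}; for $r=2$ on $\SO(4,4)$, see Pollack \cite{Pol21}. Multiplicity one was known for $(p,r)=(3,1)$ and $(4,2)$ \cite{Pol22,Wal03,Pol20}, and our proof of it ends with a transfer of Whittaker functionals in the manner of Gomez--Zhu \cite{GZ14}.

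Given Theorem \ref{thm:FE}, the first part of Theorem \ref{thm:exist} follows from Shimura's theorem on Siegel Eisenstein series. In the weights that Shimura's theorem does not cover, the Siegel series may have a pole or a non-holomorphic value. There we use the invariance properties of $\Wh_\eta$ to isolate one summand of a constant term of the Siegel series, and we show that this summand is algebraic or contributes nothing.

\section{Notation}\label{sec:notation}
We keep the notation of the introduction, and put $m=p+q$ and $s^*=m-r-1-s$. Then $s_\ell>r$ and $s_\ell-s_\ell^*=2\kappa-r-1$. Let $\psi$ be the standard character of $\Q\backslash\A$, with $\psi_\infty(x)=e^{2\pi ix}$.

Elements of $V^r$ are rows of vectors, so that $r\times r$ matrices act on the right. We write $(x,y)$ for the matrix $((x_i,y_j))$ of inner products, $T(x)=\frac12(x,x)$, and $\langle x\rangle$ for the span of $x$. Fix $e,e^*\in V^r$ with $T(e)=T(e^*)=0$ and $(e,e^*)=1$, and set $V'=\langle e,e^*\rangle^\perp$. Identify $\g=Lie(G)$ with $\wedge^2V$ by $(v\wedge v')x=(v',x)v-(v,x)v'$.

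The parabolic $P$ stabilizes $\langle e\rangle$, and $(a,g')\in M$ sends $e$ to $ea$. The group $N$ is generated by $Z=\exp\wedge^2\langle e\rangle$ and the elements $n(v)=\exp\sum_ie_i\wedge v_i$ with $v\in V'^r$. The character $\psi_\eta$ is trivial on $Z$ and sends $n(v)$ to $\psi(\tr(v,\eta))$. We set $\varphi_\eta(g)=\int_{[N]}\psi_\eta^{-1}(n)\varphi(ng)\,dn$, where $[N]=N(\Q)\backslash N(\A)$. The group $N_1$ is attached to the line $\Q e_1$, and $V_1=\langle e_1,e_1^*\rangle^\perp$. We view $t>0$ as the element of $G(\R)$ that multiplies $e_1$ by $t$ and $e_1^*$ by $t^{-1}$.

Fix an orthogonal decomposition $V(\R)=V_+\oplus V_-$ into definite spaces, whose involution $\iota$ exchanges $e$ and $e^*$. Write $v=v_++v_-$ and $\|v\|^2=(v,\iota v)$; thus $(e_+,e_+)=\frac12$. Let $v_1,\dots,v_p$ and $u_1,\dots,u_q$ be orthonormal bases of $V_+$ and $V_-$ for this norm.

Let $\Hh=\Hh_r(V_+)$ be the space of pluriharmonic polynomials $\xi$ on $V_+^r$ with $\xi(xa)=\det(a)^\ell\xi(x)$. We regard them as functions on $V(\C)^r$ by projection. By \cite{KV78}, $\Hh$ is irreducible under $\Or(V_+)$, and is spanned by the polynomials $\xi_z(x)=\det(z,x)^\ell$ with $z$ an isotropic frame in $V_+\otimes\C$. Under $\SO(V_+)$ it has highest weight $(\ell^r,0,\dots,0)$ if $p>2r$, and it has two summands $(\ell^{r-1},\pm\ell)$ if $p=2r$. We take $\Vm=\Hh^\vee$, and write $\varphi[\xi]$ for the components of a $\Vm$-valued function.

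Let $H$ be the metaplectic cover of $\Sp_{2r}$, with standard maximal compact subgroup $K_{H,f}K_{H,\infty}$. Its Siegel parabolic $P_H=M_HN_H$ has the usual elements $\mm(a)$ and $\nn(b)$. \emph{Weight} $\kappa$ refers to the character $\det^\kappa$ of $K_{H,\infty}$. We denote by $F_T$ the Fourier coefficients of a function $F$ along $N_H$, and by $\ee_T$ the function of weight $\kappa$ on $H(\R)$ with
\[\ee_T(\nn(b)\mm(a))=\det(a)^\kappa e^{2\pi i\tr T(b+iaa^t)}\qquad(\det a>0).\]
All our integrands on $H$ descend to $\Sp_{2r}$, where we use $dh=|\det a|^{-r-1}db\,da\,dk$. The maximal compact subgroups of $\Sp_{2r}$ and the group $\GL_r(\widehat\Z)$ have volume one. The measure on $\GL_r(\R)$ pushes forward under $y=aa^t$ to $d^*y=\det(y)^{-(r+1)/2}dy$.

The Weil representation of $G\times H$ on $\Ss(V^r)$ is normalized by $\omega(g)\phi(x)=\phi(g^{-1}x)$ and
\[\omega(\nn(b))\phi(x)=\psi(-\tr bT(x))\phi(x),\qquad\omega(\mm(a))\phi(x)=\gamma_V(a)|\det a|^{m/2}\phi(xa),\]
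where $\gamma_V$ is the Weil factor. Over $\A_f$ it preserves $\kk$-valued functions. For $x'\in V'^r$ and an $r\times2r$ matrix $w=(\beta,\delta)$, put
\[\widehat\phi(x',w)=\int_{M_r}\phi(e\alpha+x'-e^*\beta)\,\psi(\tr\alpha^t\delta)\,d\alpha,\qquad w_0=(0,1).\]
In this model $Z$ acts through multiplication by the functions $\psi(\tr c\beta\delta^t)$, $c$ alternating, and
\begin{equation}\label{eq:mixed}
\begin{aligned}
\omega(h)\widehat\phi(\cdot,w)&=\omega_{V'}(h)\widehat\phi(\cdot,wh),\\
\omega(n(v))\widehat\phi(x',w)&=\psi\bigl(\tr(v\delta,x'-\tfrac12v\beta)\bigr)\widehat\phi(x'-v\beta,w),\\
\omega(a,g')\widehat\phi(x',(0,\delta))&=|\det a|^r\,\widehat\phi(g'^{-1}x',(0,a^t\delta)).
\end{aligned}
\end{equation}

Finally we recall the Fock model \cite{How89}. Let $X\in M_{p,r}$ and $Y\in M_{q,r}$ be the coordinates on $V_+^r$ and $V_-^r$. For a polynomial $Q(X,Y)$, put $\phi_Q=(e^{-\Delta/8\pi}Q)\,e^{-\pi\|x\|^2}$, where $\Delta$ is the Euclidean Laplacian. On the polynomials $Q$, the group $K$ acts by linear substitutions, and $v_j\wedge u_l$ acts by $\sum_a(cX_{ja}Y_{la}+c'\partial_{X_{ja}}\partial_{Y_{la}})$. The lowering operators of $H(\R)$, namely those that kill holomorphic forms, are spanned by
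\[L_{ab}=(X^tX)_{ab}+c''\textstyle\sum_l\partial_{Y_{la}}\partial_{Y_{lb}}.\]
Here $c,c',c''$ are nonzero constants. Up to a character, $K_{H,\infty}$ acts by the substitutions $Q(Xa,Ya^{-t})$ with $a$ unitary. The vector $\phi_Q$ has weight $-\kappa$ exactly when
\begin{equation}\label{eq:wt}Q(Xa,Ya^{-t})=\det(a)^\ell Q(X,Y).\end{equation}

\section{Modular forms and their Fourier expansion}
In this section we define modular forms, prove Theorem \ref{thm:FE}, and compute the Fourier coefficients of theta lifts.

\subsection{Definition of modular forms}\label{subsec:def}
Define an operator on $V_+\otimes\Hh$ by
\[\Omega(v\otimes\xi)=\sum_jv_j\otimes(v\wedge v_j)\xi.\]
Let $C_p=-\sum_{i<j}(v_i\wedge v_j)^2$ be the Casimir element, which acts by $\sum_i\lambda_i(\lambda_i+p-2i)$ in highest weight $\lambda$. Then $2\Omega$ is the Casimir of the tensor product minus those of the two factors. Hence $\Omega$ equals $\ell$ on the Cartan product, $-s_\ell$ on the summand $(\ell^{r-1},\ell-1,0,\dots)$, and $-r$ on the rest. If $p=2r$ the rest is zero.

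Identify $\p$ with $V_+\otimes V_-$. For a $K$-equivariant function $\varphi$, let $D_\ell\varphi$ be the restriction of the linear form $(v\wedge u)\otimes\xi\mapsto(v\wedge u)\varphi[\xi]$ to the complement of the Cartan product. Thus $D_\ell\varphi=0$ means that
\begin{equation}\label{eq:D}
\sum_j(v_j\wedge u)\,\varphi[(v\wedge v_j)\xi]=\ell\,(v\wedge u)\,\varphi[\xi]\qquad(v\in V_+,\ u\in V_-,\ \xi\in\Hh).
\end{equation}
A modular form is a smooth $K$-equivariant function $\varphi:G(\Q)\backslash G(\A)\to\Vm$ of moderate growth that is fixed by an open subgroup of $G(\A_f)$ and satisfies \eqref{eq:D}.

\subsection{The Fourier expansion of modular forms}
The functions $\phi_\xi=\xi e^{-\pi\|x\|^2}$ satisfy \eqref{eq:D} modulo lowering operators.

\begin{lemma}\label{lem:fock}
Put $Q_{ab}=Y_{la}\,\partial\xi/\partial X_{ib}$. Then
\[\sum_j(v_j\wedge u_l)\phi_{(v_i\wedge v_j)\xi}-\ell(v_i\wedge u_l)\phi_\xi=-c\sum_{a,b}L_{ab}\phi_{Q_{ab}}.\]
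\end{lemma}
\begin{proof}
The first sum corresponds to $c\sum_{a,b,j}Y_{la}X_{ja}(X_{ib}\partial_{X_{jb}}-X_{jb}\partial_{X_{ib}})\xi$. Now use $\sum_jX_{ja}\partial_{X_{jb}}\xi=\ell\delta_{ab}\xi$ and the fact that $Q_{ab}$ is linear in $Y$.
\end{proof}

Let $\eta\in V'(\R)^r$ be a frame. A \emph{generalized Whittaker function of type $\eta$} is a smooth $K$-equivariant function $F:G(\R)\to\Vm$ of moderate growth with $D_\ell F=0$ and $F(ng)=\psi_\eta(n)F(g)$.

\begin{definition}\label{def:W}
If $T=T(\eta)\ge0$, set
\[\Lambda_\eta(\phi)=\int_{N_H(\R)\backslash\Sp_{2r}(\R)}\omega(h)\widehat\phi(\eta,w_0)\,\ee_T(h)\,dh,\qquad\Wh_\eta(g)[\xi]=\Lambda_\eta(\omega(g)\phi_\xi).\]
\end{definition}

Since $\eta$ is a frame, $\widehat\phi(\eta a,(0,a^{-t}))$ decays rapidly on $\GL_r(\R)$. So $\Lambda_\eta$ is a tempered distribution, and it kills the image of each $L_{ab}$ by partial integration. By \eqref{eq:mixed} and Lemma \ref{lem:fock}, $\Wh_\eta$ is a generalized Whittaker function of type $\eta$. A change of variable gives
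\begin{equation}\label{eq:Weq}
\Wh_\eta((a,g')g)=\sgn(\det a)^\ell|\det a|^{s_\ell}\,\Wh_{g'^{-1}\eta a}(g).
\end{equation}
For $Q$ satisfying \eqref{eq:wt}, the Iwasawa decomposition gives
\begin{equation}\label{eq:bessel}
\Lambda_\eta(\phi_Q)=\int_{y>0}\widetilde Q(\eta y^{1/2}+ie\,y^{-1/2})\det(y)^{(s_\ell-r)/2}e^{-\pi\tr(2(\eta_+,\eta_+)y+y^{-1})}\,d^*y.
\end{equation}
Here $\widetilde Q(x)=\int_{M_r(\R)}(e^{-\Delta/8\pi}Q)(x+e\alpha)e^{-\pi\tr\alpha^t\alpha}d\alpha$, a polynomial with the same top degree part as $Q$. These two formulas make $\Wh_\eta$ explicit.

\begin{theorem}\label{thm:mult}
Let $\eta\in V'(\R)^r$ be a frame. If $T(\eta)\ge0$, then $\Wh_\eta$ is nonzero and spans the generalized Whittaker functions of type $\eta$. Otherwise zero is the only such function.
\end{theorem}
\begin{proof}See the appendix.\end{proof}

\begin{remark}\label{rmk:compare}
Our normalization agrees with the usual ones. Let $(p,r)=(3,1)$, let $v_1,v_2$ span $V_+\cap V'(\R)$, and put $z=iv_1-v_2$ and $u=2\sqrt2\pi i(\eta,z)$. Then \eqref{eq:bessel} gives
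\[\Wh_\eta(1)[\xi_z]=2^{1-\ell/2}i^{-\ell}(u/|u|)^\ell K_\ell(|u|).\]
So by Theorem \ref{thm:mult}, $\Wh_\eta$ is the function $\Wh_{2\pi\eta}$ of \cite{Pol22} times a nonzero cyclotomic number independent of $\eta$.

Let $(p,r)=(2,1)$, let $v_1\in V'(\R)$, and put $z=v_1-i\sqrt2e_+$ and $x=\sqrt2(v_1,\eta)$. Then $\widetilde{\xi_z}$ is a Hermite polynomial, and Rodrigues' formula turns \eqref{eq:bessel} into $2^{-\ell/2}e^{2\pi x}(-\partial_x/2\pi)^\ell e^{-2\pi(x+|x|)}$. This is $2^{\ell/2}e^{-2\pi x}$ for $x>0$ and zero for $x<0$. So in this case the $2^{\ell/2}a_\varphi(\eta)$ are the Fourier coefficients of a holomorphic form.
\end{remark}

We next describe the constant term. Put $V_{1,+}=V_+\cap V_1(\R)$, so that $\Hh_r(V_{1,+})\subseteq\Hh$.

\begin{proposition}\label{prop:CT}
If $\varphi$ is a modular form, then $\varphi_{N_1}=\varphi^\flat+\varphi^\sharp$, with $\varphi^\flat(tg)=t^r\varphi^\flat(g)$ and $\varphi^\sharp(tg)=t^{s_\ell}\varphi^\sharp(g)$. If $p=2r$, then $\varphi^\flat=0$. If $p>2r$, then on $\Or(V_1)(\A)$ the function $\varphi^\flat$ kills the $\Or(V_{1,+})$-stable complement of $\Hh_r(V_{1,+})$. On $\Or(V_1)(\A)$, both functions satisfy \eqref{eq:D} with $V$ replaced by $V_1$.
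\end{proposition}
\begin{proof}
Put $u_\pm=(e_1\pm e_1^*)/\sqrt2$, and evaluate at points whose real component lies in the Levi subgroup. There $u_+\wedge u_-$ acts by $-t\partial_t$. For $v\in V_{1,+}$ one has $v\wedge u_-\equiv u_+\wedge v$ modulo $Lie(N_1)$. Define $\delta(v\otimes\xi)=(v,u_+)\varphi_{N_1}[\xi]$. Then $\delta\Omega(v\otimes\xi)=\varphi_{N_1}[(v\wedge u_+)\xi]$, so \eqref{eq:D} for $u=u_-$ reads
\begin{equation}\label{eq:ode}(t\partial_t\delta+\delta\Omega)(\Omega-\ell)=0.\end{equation}
Thus $t\partial_t\delta=r\delta$ where $\Omega=-r$, and $t\partial_t\delta=s_\ell\delta$ where $\Omega=-s_\ell$. The vector $(\ell-\Omega)(u_+\otimes\xi)$ lies in the sum of these two eigenspaces, and $\delta$ sends it to $\ell\varphi_{N_1}[\xi]$. This gives the decomposition, and the vanishing of $\varphi^\flat$ for $p=2r$.

Each summand is killed by $D_\ell$. Evaluating \eqref{eq:ode} for $\varphi^\flat$ on $u_+\otimes\xi$ gives $\varphi^\flat[(C_p-C_{p-1})\xi]=r\ell\,\varphi^\flat[\xi]$. The $\SO(V_{1,+})$-types of $\Hh$ have highest weights $(\ell^{r-1},k,0,\dots)$ with $|k|\le\ell$, where $k<0$ occurs only for $p=2r+1$. On such a type $C_p-C_{p-1}$ equals $\ell s_\ell-k(k+p-1-2r)$. This is $r\ell$ only if $|k|=\ell$, that is, only on $\Hh_r(V_{1,+})$.

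Finally, let $u\in V_-\cap V_1(\R)$. Then $u_+\wedge u$ lies in $Lie(N_1)+\wedge^2V_-$ and acts by zero. So the term $v_j=u_+$ drops out of \eqref{eq:D}, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FE}]
It remains to show that if the Witt index is at least $2r$ and $\varphi\ne0$, then $\varphi_\eta\neq0$ for some frame $\eta$. We argue in the spirit of Howe's theory of rank. Choose an isotropic frame $e'$ in $V'$, and expand $\varphi$ along the abelian group $\exp\wedge^2\langle e,e'\rangle$, whose characters are indexed by alternating forms $b$. Let $\Pf:\wedge^{2r}V\to U(\g)$ be the equivariant map given by Pfaffians.

Suppose that only degenerate forms $b$ occur. Then $\Pf(e_1\wedge\dots\wedge e'_r)$ kills $\varphi$ from the left. So do its $G(\Q)$-conjugates, which span $\Pf(\wedge^{2r}V)$. This space is stable under $\mathrm{Ad}$, so it also kills $\varphi$ from the right. But the Pfaffian of $\langle z,\bar z\rangle$ acts on $\xi_z$ by a nonzero multiple of $\ell(\ell+1)\cdots(\ell+r-1)$. Hence $\varphi=0$, a contradiction.

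So a non-degenerate $b$ occurs, and using $\GL_{2r}(\Q)$ we may take it to vanish on $\langle e\rangle$. Expanding along $N/Z$, we find $\eta$ with $\varphi_\eta\neq0$ and $(\eta,e')$ invertible. This $\eta$ is a frame.
\end{proof}

\subsection{Theta lifts}
For $\Phi\in\Ss(V(\A_f)^r)$ and an automorphic form $F$ of weight $\kappa$ on $H(\A)$, put
\[\Theta(\Phi,F)(g)[\xi]=\int_{[\Sp_{2r}]}\sum_{x\in V(\Q)^r}\omega(g,h)(\Phi\otimes\phi_\xi)(x)\,F(h)\,dh.\]
Let $\eta$ be a rational frame and $T=T(\eta)$. For a function $c$ on $H(\A)$ of weight $\kappa$ and moderate growth, with $c(\nn(b)h)=\psi(\tr Tb)c(h)$, put
\[\Bb_\eta(\Phi,c)(g)[\xi]=\int_{N_H(\A)\backslash\Sp_{2r}(\A)}\omega(g,h)(\widehat\Phi\otimes\widehat{\phi_\xi})(\eta,w_0)\,c(h)\,dh.\]
The integrand has compact support at the finite places and decays rapidly at infinity. Suppose that $T\ge0$ and $c(h)=c(h_f)\ee_T(h_\infty)$. Then $\Bb_\eta(\Phi,c)(g)=a(g_f)\Wh_\eta(g_\infty)$, where $a(g_f)$ is a finite sum. We say that such a $c$ is \emph{$\kk$-rational} if it is $\kk$-valued on $H(\A_f)$. In that case $a$ is $\kk$-valued whenever $\Phi$ is.

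\begin{proposition}\label{prop:theta}
The integral $\Theta(\Phi,F)$ converges to a function of moderate growth, and $\Theta(\Phi,F)_\eta=\Bb_\eta(\Phi,F_T)$. If $F$ is holomorphic, with $F_T(h)=c_T(h_f)\ee_T(h_\infty)$, then $\varphi=\Theta(\Phi,F)$ is a modular form, and
\begin{equation}\label{eq:coef}
a_\varphi(\eta)(g_f)=\sum_{d\in\SL_r(\Z)\backslash\GL_r^+(\Q)}\det(d)^{s_\ell-r}\int_{K_{H,f}}\omega(g_f,k)\widehat\Phi(\eta d^{-1},(0,d^t))\,c_{T(\eta d^{-1})}(k)\,dk.
\end{equation}
\end{proposition}
\begin{proof}
The functions $\phi_\xi$ vanish on linearly dependent tuples. Since $\ell\ge2$, so do the functions $\phi_{Q_{ab}}=Q_{ab}e^{-\pi\|x\|^2}$ of Lemma \ref{lem:fock}. These functions span a $K_{H,\infty}$-stable space, so the same holds for all their translates and derivatives under $G(\R)\times H(\R)$. Thus only frames contribute to their theta series. Let $\nn(b)\mm(a)k$ lie in a Siegel set, with $a$ upper triangular. For frames $x$ in a fixed lattice we have $\|xa\|\gg\max(\|x\|,a_{11})$. Hence for each $A$ these theta series are $O(\|g\|^{A'}\|h\|^{-A})$ on the Siegel set, for some $A'$. This gives convergence and moderate growth. It also permits partial integration, so Lemma \ref{lem:fock} shows that $D_\ell\Theta(\Phi,F)=0$ for holomorphic $F$.

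By Poisson summation the theta series is the sum of $\omega(g,h)\widehat\phi(x',w)$ over rational $x'$ and $w$, where $\phi=\Phi\otimes\phi_\xi$. We integrate it against $\psi_\eta^{-1}$ using \eqref{eq:mixed}. If $w$ has rank less than $r$, the elements $n(v)$ with $vw=0$ act trivially on its term, while $\psi_\eta$ is nontrivial on them because $\eta$ is a frame. So these terms vanish. Integration over $[Z]$ forces $\beta\delta^t$ to be symmetric. The remaining $w$ are the $w_0\gamma$ with $\gamma\in N_H(\Q)\backslash\Sp_{2r}(\Q)$, and the term of $w_0\gamma$ is $\sum_{x'}\omega(g,\gamma h)\widehat\phi(x',w_0)$. The rest of the integration selects $x'=\eta$. Unfolding the sum over $\gamma$ gives $\Bb_\eta(\Phi,F_T)$.

For \eqref{eq:coef}, write the finite variable as $\mm(d^{-1})k$. Then use $c_T(\mm(d^{-1})k)=\det(d)^\kappa c_{T(\eta d^{-1})}(k)$ and $(m/2-r)-(r+1)+\kappa=s_\ell-r$.
\end{proof}

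\section{The Fourier expansion of Eisenstein series}
This section proves Theorem \ref{thm:exist} and the first part of Theorem \ref{thm:main}. The argument has four steps.
\begin{enumerate}
\item In subsection \ref{subsec:lift} we write every $E_\ell(g,f,s)$ as the theta lift of a Siegel Eisenstein series.
\item In subsection \ref{subsec:siegel} we collect what is needed about the Siegel series.
\item In subsection \ref{subsec:left} we show that an Eisenstein form to the left of the center is a residue to the right of it.
\item In subsection \ref{subsec:FC} we reduce each $a_\varphi(\eta)$ to a coefficient of a Siegel series of possibly smaller genus.
\end{enumerate}

For $g\in G(\R)$ and $x=g^{-1}e$, put $f_\infty(g,s)[\xi]=\xi(x)\det(x,\iota x)^{-(s+\ell)/2}$. We define
\begin{equation}\label{eq:E}
E_\ell(g,f,s)=\prod_{i=0}^{r-1}\Gamma_\R(s+\ell-i)L(s-i,\chi)\sum_{\gamma\in P(\Q)\backslash G(\Q)}f(\gamma g_f,s)f_\infty(\gamma g_\infty,s).
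\end{equation}
A holomorphic (or meromorphic) section near a point is a finite combination of standard sections whose coefficients are holomorphic (or meromorphic) there. Its Eisenstein series is defined by linearity and meromorphic continuation.

\subsection{Eisenstein series as theta lifts}\label{subsec:lift}
For $\Phi\in\Ss(V(\A_f)^r)$ put
\[f_\Phi(g,s)=\prod_{i=0}^{r-1}L(s-i,\chi)^{-1}\int_{\GL_r(\A_f)}\Phi(g^{-1}ea)\chi(\det a)|\det a|^s\,da.\]
At almost all primes $v$ the local factor is the normalized spherical section. At the others it is a rational function of $v^{-s}$, given by a convergent series for $\mathrm{Re}(s)>r-1$. Hence $f_\Phi$ is $\kk$-rational if $\Phi$ is $\kk$-valued.

Let $\gamma$ be the Weil factor of the theta series $\sum_{x\in\Z^r}e^{2\pi ix\tau x^t}$ of weight $1/2$. Since $2\kappa\equiv m\pmod 2$, the product $\gamma^{2\kappa}\gamma_V$ is a quadratic Hecke character of $\det a$. Its real component is $\sgn^\ell$, because $\phi_\xi$ has weight $-\kappa$. So $\mu=\chi\gamma^{2\kappa}\gamma_V$ is an even character, and inverting $\chi$ inverts $\mu$. A \emph{Siegel section} of character $\mu$ is a family $\rho(h,\sigma)$ of functions of weight $\kappa$ on $H(\A)$ with
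\[\rho(\nn(b)\mm(a)h,\sigma)=\mu(\det a)\gamma(a)^{2\kappa}|\det a|^\sigma\rho(h,\sigma).\]
Its Eisenstein series $\Ee(\rho,\sigma)$ converges for $\mathrm{Re}(\sigma)>r+1$. From now on the variables are linked by
\[s=\sigma+m/2-r-1,\]
so that $s_\ell$ corresponds to $\kappa$, and $s^*$ to $\sigma^*=r+1-\sigma$.

\begin{proposition}\label{prop:unfold}
\begin{enumerate}
\item For a standard section $\rho$, put $\Phi^\rho=\int_{K_{H,f}}\rho(k)\omega(k)\Phi\,dk$. Then $\Theta(\Phi,\Ee(\rho,\sigma))=E_\ell(\cdot,f_{\Phi^\rho},s)$.
\item Let $f$ be holomorphic near an integer $s_0\ge r$. Then $f=f_{\Phi(s)}$ and
\[E_\ell(\cdot,f,s)=\Theta(\Phi(s),\Ee(\rho,\sigma)),\]
for a family $\Phi(s)$, holomorphic near $s_0$ with values in a finite-dimensional space, and a standard section $\rho$ that is $\Qab$-valued on $K_{H,f}$. If $f(\cdot,s_0)$ is $\kk$-valued, so is $\Phi(s_0)$.
\end{enumerate}
\end{proposition}
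\begin{proof}
(1) For $\mathrm{Re}(\sigma)$ large, unfold $\Ee$ and integrate over $[N_H]$. Only the isotropic frames $x$ survive, and we obtain
\[\int_{[\GL_r]}\sum_x(\Phi^\rho\otimes\phi_\xi)(g^{-1}xa)\chi(\det a)|\det a|^{s}\,da.\]
By Witt's theorem, these frames modulo $\GL_r(\Q)$ are parametrized by $P(\Q)\backslash G(\Q)$. After unfolding, the real integral at $x=g^{-1}e$ is
\[\xi(x)\int_{y>0}\det(y)^{(s+\ell)/2}e^{-\pi\tr(x,\iota x)y}\,d^*y=f_\infty(g,s)[\xi]\prod_{i=0}^{r-1}\Gamma_\R(s+\ell-i).\]
The identity continues meromorphically, since the theta series decays rapidly and $\Ee$ has moderate growth, locally uniformly in $\sigma$ away from its poles.

(2) Let $S$ be a finite set of primes outside which all data are unramified. The component $f_S(g,s)$ is a function $f_S(x,s)$ of the isotropic frame $x=g^{-1}e$. These frames form a principal $\GL_r(\Q_S)$-bundle over a compact totally disconnected base. So they carry a $\Q$-valued test function $b$ with $\int b(xa)\,da=1$ for all $x$. Extend $b(x)f_S(x,s)\prod_{v\in S}\prod_iL_v(s-i,\chi)$ to a Schwartz function on $V(\Q_S)^r$, and use characteristic functions of unimodular lattices outside $S$. This gives $\Phi(s)$.

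Now let $K^0\subseteq K_{H,f}$ be a small open subgroup that fixes every $\Phi(s)$. Take $\rho$ to be $K^0$-invariant and supported on $P_HK^0$, with $\rho(1)$ the inverse of the volume of $P_HK^0\cap K_{H,f}$. For isotropic $x$ we get $\Phi^\rho(x)=\int_{\GL_r(\widehat\Z)}\chi(\det a)\Phi(xa)\,da$. Hence $f_{\Phi^\rho}=f_\Phi$, and (1) applies.
\end{proof}

The Siegel series satisfy $\Ee(\rho,\sigma)=\Ee(\rho',\sigma^*)$, where the intertwined section $\rho'$ is meromorphic and has character $\mu^{-1}$ \cite{MW95}. By the proposition,
\begin{equation}\label{eq:FE}E_\ell(g,f,s)=E_\ell(g,f',s^*),\qquad f'=f_{\Phi(s)^{\rho'}},\end{equation}
where $f'$ is meromorphic and has character $\chi^{-1}$.

\subsection{Siegel Eisenstein series}\label{subsec:siegel}
In this subsection the genus varies, while $\kappa$ and $\mu$ are fixed. In genus zero, $\Ee$ is the section itself. We call $\rho$ $\kk$-rational if it is holomorphic at $\sigma=\kappa$ and $\rho(\cdot,\kappa)$ is $\kk$-valued on the finite adelic points.

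\begin{theorem}[Shimura]\label{thm:shimura}
Let $\rho$ be $\kk$-rational of genus $n$. Suppose $\kappa\ge(n+1)/2$; if $\mu^2=1$, suppose also $\kappa\ne(n+2)/2,(n+3)/2$. Then $\Ee(\rho,\sigma)$ is regular at $\sigma=\kappa$, and its value is a holomorphic form with $\kk$-rational Fourier coefficients.
\end{theorem}

See \cite{Shi83,Shi85} and \cite[Theorem 17.7]{Shi00}. The result is stated there for the series attached to the groups $\Gamma_0(N)$. The translates of their sections under $K_{H,f}$ span all standard sections, and translation preserves rationality over $\Qab$. This gives the version above.

Let $T$ be a positive definite rational matrix of size $j$. If $2\kappa-j$ is even, let $\epsilon_T$ be the quadratic character attached to $(-1)^{\kappa-j/2}\det T$. Call $T$ \emph{good} if
\[j=0,\qquad\text{or}\qquad j<2\kappa,\qquad\text{or}\qquad j=2\kappa\ \text{ and }\ \mu\epsilon_T=1.\]
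This condition is the same for $\mu$ and for $\mu^{-1}$.

\begin{lemma}\label{lem:definite}
Let $\rho$ be a Siegel section of genus $j$.
\begin{enumerate}
\item If $T$ is good and $\rho$ is $\kk$-rational, then $\Ee(\rho,\sigma)_T$ is regular at $\sigma=\kappa$, and its value is $\kk$-rational.
\item If $T$ is not good and $\rho$ is holomorphic at $\sigma=j+1-\kappa$, then so is $\Ee(\rho,\sigma)_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $j\ge1$. Only the open cell contributes to the coefficient. By Siegel's formula for the unramified factors (see \cite[\S16]{Shi00}), for a large finite set of primes $S$ the coefficient is
\begin{equation}\label{eq:euler}
J_\infty(h_\infty,\sigma)\,J_S(h_f,\sigma)\,\frac{L^S(\sigma-j/2,\mu\epsilon_T)}{L^S(\sigma,\mu\epsilon_0)}\prod_{\substack{1\le i\le j\\ i\equiv2\kappa\ (2)}}L^S(2\sigma-i,\mu^2)^{-1}.
\end{equation}
Here $\epsilon_0$ is attached to $(-1)^\kappa$. The factor with $\epsilon_T$ is omitted when $2\kappa-j$ is odd, and the factor with $\epsilon_0$ is omitted when $2\kappa$ is odd. By \cite{Shi82}, $J_\infty$ is entire in $\sigma$, and $J_\infty(\cdot,\kappa)$ is a $\Qab$-multiple of $\ee_T\prod_{i=0}^{j-1}\Gamma_\R(2\kappa-i)^{-1}$.

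The factor $J_S$ is a finite $\Qab$-linear combination of values of $\rho$, with coefficients independent of $\sigma$; compare \cite{Kar79}. Indeed, outside the open cell of the flag variety, the character $\psi(\tr Tb)$ is nontrivial on the stabilizer in $N_H$ of each point. By compactness, the average of $\rho$ against this character over a large compact subgroup is supported in a fixed compact part of the open cell.

Suppose $j<2\kappa$. At $\sigma=\kappa$, each $L$-function in \eqref{eq:euler} is evaluated at a positive integer $k$ of the same parity as its character. So its value lies in $\pi^k(\Qab)^\times$. The total power of $\pi$ in \eqref{eq:euler} is zero. To see this, note that it is zero for $j=0$, and pass from $j$ to $j+1$, with $k=2\kappa-j$. The real factor gains $\pi^{\lfloor k/2\rfloor}$. If $k$ is even, the numerator at $k/2$ disappears. If $k$ is odd, there appear a numerator at $(k-1)/2$ and a denominator at $k-1$. In both cases the net change is zero. If $j=2\kappa$ and $\mu\epsilon_T=1$, the same count applies. The two factors evaluated at zero then combine to $\zeta^S(\sigma-\kappa)/\zeta^S(2\sigma-2\kappa)$, which tends to $2^{-|S|}$. This proves (1).

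In (2) we have $j\ge2\kappa$. At $\sigma=j+1-\kappa$ all denominators are evaluated to the right of $1$. The numerator is evaluated at $1+j/2-\kappa$, and it has a pole only if $j=2\kappa$ and $\mu\epsilon_T=1$.
\end{proof}

We also need the constant term of a Siegel series of genus $n$ along the parabolic with Levi subgroup $\GL_1\times\Sp_{2n-2}$. By \cite[II.1.7]{MW95} (see also \cite{KR88}), it is
\begin{equation}\label{eq:klingen}
t^{\sigma}\,\Ee^{(n-1)}(\rho,\sigma)+t^{n+1-\sigma}\,\Ee^{(n-1)}(U\rho,\sigma-1)\qquad(t>0),
\end{equation}
where the sections are restricted to genus $n-1$. The operator $U$ preserves the weight and the character. It is the intertwining integral for the roots $2\varepsilon_n$ and $\varepsilon_i+\varepsilon_n$, applied at the parameter $(\sigma-n,\dots,\sigma-1)$. So it converges absolutely when $\mathrm{Re}(\sigma)>\max(2,n/2+1)$.

\subsection{The left half-plane}\label{subsec:left}
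We will separate the summands of constant terms with the following elementary lemma.

\begin{lemma}\label{lem:exp}
Let $F(s)=\sum_iF_i(s)$ be a finite sum of meromorphic families, where $F_i(s)$ is homogeneous in $t$ of degree $\lambda_i(s)$ and $\lambda_i$ is affine. Suppose that $F$ is regular at $s_0$, and that $\lambda_1(s_0)\ne\lambda_i(s_0)$ for $i>1$. Then $F_1$ is regular at $s_0$, and $F_1(s_0)$ is the component of $F(s_0)$ in the generalized $\lambda_1(s_0)$-eigenspace of $t\partial_t$.
\end{lemma}
\begin{proof}Apply the operator $\prod_{i>1}(t\partial_t-\lambda_i(s))/(\lambda_1(s)-\lambda_i(s))$ to $F(s)$.\end{proof}

An isotropic $r$-space either contains $e_1$, or lies in $e_1^\perp$ without containing $e_1$, or does not lie in $e_1^\perp$. Accordingly, the constant term of $E_\ell(g,f,s)$ along $N_1$ is a sum
\begin{equation}\label{eq:three}E^\sharp+E^\flat+E^\natural,\qquad\text{homogeneous of degrees } s,\ r,\ s^*;\end{equation}
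see again \cite[II.1.7]{MW95}. For $\xi\in\Hh$ put $\xi^\sharp(x)=\xi(e_1,x)$. This defines an equivariant surjection $\Hh\to\Hh_{r-1}(V_{1,+})$. Directly from \eqref{eq:E}, for $g_1\in\Or(V_1)(\A)$,
\begin{equation}\label{eq:sharp}
E^\sharp(g_1,f,s)[\xi]=\Gamma_\R(s+\ell-r+1)L(s-r+1,\chi)\,E_\ell^{V_1,r-1}(g_1,f,s)[\xi^\sharp].
\end{equation}
The right side is the series of genus $r-1$ attached to the restriction of $f$.

\begin{proposition}\label{prop:left}
Suppose $2\kappa\le r$, and that $E_\ell(g,f,s)$ is regular at $s_\ell$ with value a modular form. Then $E_\ell(g,f,s)=(s-s_\ell)E_\ell(g,f'',s^*)$ for a section $f''$ of character $\chi^{-1}$ that is holomorphic at $s_\ell^*$.
\end{proposition}
\begin{proof}
We have $s_\ell^*>s_\ell>r$. Apply \eqref{eq:three} to the right side of \eqref{eq:FE}. By Proposition \ref{prop:CT}, the degree $s_\ell^*$ does not occur in the constant term of the value. So by Lemma \ref{lem:exp}, the family $E^\sharp(\cdot,f',s^*)$ is regular at $s_\ell$, with value zero. By \eqref{eq:sharp}, the same holds for the series of genus $r-1$ attached to $f'$.

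Now repeat the argument. After $i$ steps the three degrees are $s^*$, $r-i$ and $s-i$, and at $s_\ell$ the first is the largest. After $r$ steps we find that $f'(1,s^*)$ vanishes at $s_\ell$. The same applies to each right translate of $f$, so $f'$ is divisible by $s-s_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Under the first hypothesis, Proposition \ref{prop:unfold} and Theorem \ref{thm:shimura} show that $E_\ell$ is regular at $s_\ell$, and that its value is the theta lift of a holomorphic form. It is a modular form by Proposition \ref{prop:theta}.

The Fourier coefficients of a holomorphic Siegel modular form generate a finitely generated $\Z$-module \cite{Shi75}. (For half-integral weight, multiply and then divide by a theta series with constant term $1$.) In \eqref{eq:coef} only finitely many translates of $F$ occur, $d$ lies in a fixed lattice, and $s_\ell-r>0$. This bounds the denominators.

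If $\kappa<0$, then $E_\ell(g,f'',s^*)$ is regular at $s^*_\ell$, being the lift of a Siegel series at the point $r+1-\kappa>r+1$. By Proposition \ref{prop:left}, every Eisenstein form is zero.
\end{proof}

\subsection{The Fourier coefficients}\label{subsec:FC}
We can now prove the first part of the main theorem.

\begin{theorem}\label{thm:FC}
If $\varphi$ is an Eisenstein form over $\kk$, then $a_\varphi(\eta)$ is $\kk$-valued for every rational frame $\eta$ with $T(\eta)\ge0$.
\end{theorem}
\begin{proof}
By automorphy under $\GL_r(\Q)$ and \eqref{eq:Weq}, we may assume $T=T(\eta)=\diag(0,T_0)$, with $T_0$ positive definite of size $j$. Put $k=2\kappa-1$ if $j<2\kappa-1\le r$, and $k=j$ otherwise. Put $d=r-k$. The point of this choice is that
\begin{equation}\label{eq:sep}\kappa\ne n+1-\kappa\qquad\text{for } k<n\le r.\end{equation}

\emph{Invariance of $\varphi_\eta$.} Let $B\subseteq\GL_r$ be the group of upper triangular matrices whose lower right $k\times k$ block is the identity, and let $R$ be its unipotent radical. For $a\in B$ we have $T(\eta a)=T$. By Witt's theorem $a$ lifts to $\tilde a=(a,g')\in M$ with $g'\eta=\eta a$, and such elements fix $\psi_\eta$.

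Let $\widetilde R$ be the group of such pairs with $a\in R$ and with $g'$ in the unipotent radical of the stabilizer of the isotropic flag $\langle\eta_1\rangle\subset\dots\subset\langle\eta_1,\dots,\eta_d\rangle$. It is a unipotent $\Q$-group, and it maps onto $R$. Indeed, if $(\eta,\eta^*)=1$ with $\eta^*\in V'(\Q)^r$, then the elements $\exp(x\,\eta_i\wedge\eta_l^*)$ with $i\le d$ and $i<l$ induce the elementary matrices in $R$.

By Theorem \ref{thm:mult} and \eqref{eq:Weq}, $\varphi_\eta$ is left invariant under $\widetilde R(\R)$, and
\begin{equation}\label{eq:hom}\varphi_\eta(\tilde ag)=(t_1\cdots t_d)^{s_\ell}\varphi_\eta(g)\qquad\text{for } a=\diag(t_1,\dots,t_d,1_k),\ t_i>0.\end{equation}
It is also invariant under $\widetilde R(\Q)$, and so under $\widetilde R(\A)$ by density.

\emph{Reduction to genus $k$.} Write $E_\ell(\cdot,f,s)=\Theta(\Phi(s),\Ee(\rho,\sigma))$ as in Proposition \ref{prop:unfold}. From \eqref{eq:mixed},
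\begin{equation}\label{eq:Beq}
\Bb_\eta(\Phi,c)(\tilde ag)=\gamma_V(a)|\det a|^{m/2-r-1}\,\Bb_\eta\bigl(\Phi,c(\mm(a)\,\cdot)\bigr)(g).
\end{equation}
Integrate the identity of Proposition \ref{prop:theta} over $[\widetilde R]$. We find that $\varphi_\eta$ is the value at $s_\ell$ of the regular family $\Bb_\eta(\Phi(s),c(\sigma))$, where $c(h,\sigma)=\int_{[R]}\Ee(\rho,\sigma)_T(\mm(u)h)\,du$.

The function $c$ is obtained by taking the constant term of $\Ee$ to $\GL_1^d\times\Sp_{2k}$, and then the Fourier coefficient for the lower right block $T_k$ of $T$. Applying \eqref{eq:klingen} $d$ times expresses it as a sum of $2^d$ terms, each homogeneous in every $t_i$. By \eqref{eq:hom} and \eqref{eq:Beq}, only the degree $\kappa$ in each $t_i$ can contribute to $\varphi_\eta$. Apply Lemma \ref{lem:exp} to $t_1,\dots,t_d$ in turn. By \eqref{eq:sep}, it selects the first term of \eqref{eq:klingen} at every step. Thus $\varphi_\eta$ is the value of $\Bb_\eta(\Phi(s),c_1(\sigma))$, where $h_1\mapsto c_1(h_1h,\sigma)$ is the $T_k$-coefficient of the genus $k$ series with section $h_1\mapsto\rho(h_1h,\sigma)$. For $h\in H(\A_f)$ this section is $\kk$-rational.

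\emph{The case where $k>j$ or $T_0$ is good.} If $k>j$, then $\kappa=(k+1)/2$ and Theorem \ref{thm:shimura} applies in genus $k$. If $k=j$ and $T_0$ is good, Lemma \ref{lem:definite}(1) applies. In either case $c_1$ is regular at $\kappa$. For $h_1$ in the real group of genus $k$ we get $c_1(h_1h_f,\kappa)=c_1(h_f,\kappa)\ee_{T_k}(h_1)$, with $c_1(h_f,\kappa)\in\kk$.

Both $c_1(\cdot,\kappa)$ and $\ee_T$ have weight $\kappa$, have degree $\kappa$ in each $t_i$, and are invariant under the unipotent radical of our parabolic. By the Iwasawa decomposition, $c_1(h_fh_\infty,\kappa)=c_1(h_f,\kappa)\ee_T(h_\infty)$. So $c_1(\kappa)$ is $\kk$-rational. By the maximum principle $c_1(\sigma)$ has moderate growth uniformly near $\kappa$, so $\varphi_\eta=\Bb_\eta(\Phi(s_\ell),c_1(\kappa))$. Hence $a_\varphi(\eta)$ is $\kk$-valued.

\emph{The remaining case.} Now $k=j$ and $T_0$ is not good, so $r\ge j\ge\max(1,2\kappa)$. We show that $a_\varphi(\eta)=0$. By Propositions \ref{prop:left} and \ref{prop:unfold},
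\[E_\ell(\cdot,f,s)=(s-s_\ell)\,\Theta(\Phi''(s),\Ee(\rho'',\sigma^*)),\]
with $\Phi''$ holomorphic and $\rho''$ standard of character $\mu^{-1}$. Repeat the reduction to genus $j$ with this expression. The parameter now tends to $r+1-\kappa$, so the degree $\kappa$ selects the \emph{second} term of \eqref{eq:klingen} at every step. In genus $n>j$ the operator $U$ is applied at the parameter $n+1-\kappa$. This exceeds $2$ because $j>\kappa$, and it exceeds $n/2+1$ because $n>2\kappa$. So every $U$ converges absolutely.

We arrive at a section of genus $j$ that is holomorphic at $j+1-\kappa$. By Lemma \ref{lem:definite}(2), the $T_0$-coefficient of its Eisenstein series is regular there. The factor $s-s_\ell$ now gives $\varphi_\eta=0$.
\end{proof}

\section{Constant terms}\label{sec:const}
Here we prove the second part of Theorem \ref{thm:main}, and deduce Corollary \ref{cor:three}. The precise meaning of that statement is as follows. By Proposition \ref{prop:CT}, $\varphi^\flat$ is determined on $\Or(V_1)(\A)$ by its restriction to $\Hh_r(V_{1,+})$, and the claim concerns this restriction. The formula for $\varphi^\sharp$ means that $\varphi^\sharp[\xi]=\lambda(\chi)\varphi_1[\xi^\sharp]+\lambda(\chi^{-1})\varphi_2[\xi^\sharp]$.

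\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Write $f=f_{\Phi(s)}$. Comparing degrees in \eqref{eq:FE} and \eqref{eq:three} gives $E^\natural(\cdot,f,s)=E^\sharp(\cdot,f',s^*)$.

Suppose $p>2r$ and $\xi\in\Hh_r(V_{1,+})$. Then $\xi^\sharp=0$, so only $E^\flat$ contributes to this component of the constant term. It is a sum over the frames $x+e_1\alpha$, where $x$ is an isotropic frame in $V_1$ and $\alpha\in\Q^r$; if there are no such $x$, it is zero. Integration over $[N_1]$ turns the sum over $\alpha$ into an integral over $\A^r$. Put $\Phi^\flat(x)=\int_{\A_f^r}\Phi(s)(x+e_1\alpha)\,d\alpha$. The corresponding real integral leaves $\phi_\xi$ unchanged, and the substitution $\alpha\mapsto\alpha a^{-1}$ lowers $s$ by one. Therefore
\[E^\flat(g_1,f,s)[\xi]=E_\ell^{V_1,r}(g_1,f_{\Phi^\flat},s-1)[\xi].\]
The special point for $V_1$ in genus $r$ is $s_\ell-1$, and $f_{\Phi^\flat}$ is $\kk$-rational. The value is a modular form by Proposition \ref{prop:CT}. This proves the claim about $\varphi^\flat$.

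The special point for $V_1$ in genus $r-1$ is $s_\ell$. If $2\kappa\ne r+1$, then $s_\ell$ differs from $r$ and from $s_\ell^*$. By Lemma \ref{lem:exp}, $E^\sharp$ is regular at $s_\ell$, with value $\varphi^\sharp$. We conclude by \eqref{eq:sharp} and Proposition \ref{prop:CT}.

Suppose $2\kappa=r+1$. By Lemma \ref{lem:exp}, $E^\sharp+E^\natural$ is regular, with value $\varphi^\sharp$. Applying $t\partial_t-s^*$ to it gives $2(s-s_\ell)E^\sharp$, which therefore tends to $(t\partial_t-s_\ell)\varphi^\sharp=0$. So $E^\sharp$ and $E^\natural$ are separately regular.

We claim that $f'$ is $\kk$-rational. By Theorem \ref{thm:shimura}, $\Ee(\rho,\kappa)$ is holomorphic, so its constant terms are homogeneous of degree $\kappa$. By the functional equation, \eqref{eq:klingen} in genus $r$ equals $t^\sigma\Ee^{(r-1)}(\rho,\sigma)+t^{\sigma^*}\Ee^{(r-1)}(\rho',\sigma^*)$. The argument just given shows that both terms are regular at $\kappa$. In each genus $n<r$ we have $\kappa\ne n+1-\kappa$, so Lemma \ref{lem:exp} applies to the further constant terms. It shows that $\rho'$ is regular at $\kappa$, and that the zeroth Fourier coefficient of $\Ee(\rho,\kappa)$ is $\rho+\rho'$. This coefficient is $\kk$-rational. Hence so are $\rho'$ and $f'$.

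If $\chi^2=1$, apply \eqref{eq:sharp} to $f+f'$. If $\chi^2\neq1$, the values of $E^\sharp$ and $E^\natural$ transform by different characters of $\GL_1(\A_f)$. So each of them satisfies the equations of Proposition \ref{prop:CT}, and we apply \eqref{eq:sharp} to $f$ and to $f'$ separately.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Take $(p,q,r)=(3,n+1,1)$ and $\chi=1$, so that $\kappa=\ell+1-n/2$. Since $\Gamma_\R(2\ell+1)\in\pi^{-\ell}\Q^\times$, the value in question is a nonzero algebraic multiple of the restriction to $\SO(V)$ of our $E_\ell(g,f_{\Phi_f},s_\ell)$. If that restriction is regular and modular, then so is the series on all of $G(\A)$. Indeed, $G(\A)$ is the product of $G(\Q)$, $K$ and $G(\A_f)\SO(V)(\R)$, and the series is linear in $\Phi_f$. By Witt's theorem and strong approximation for $\mathrm{Spin}(V)$, right translation by $g_f\in G(\A_f)$ amounts to replacing $\Phi_f$ by $\omega(g_f)\Phi_f$. Moreover, the $\Or(V)(\Q_v)$-submodules of the degenerate principal series are the same as its $\SO(V)(\Q_v)$-submodules, but we do not need to rely on this: the proofs of Theorem \ref{thm:main} and of Propositions \ref{prop:CT} and \ref{prop:left} use the hypothesis only at points $pg$ with $g\in\SO(V)(\A)$ and $p$ unipotent, real or rational. They therefore give their conclusions for $g_f\in\SO(V)(\A_f)$ from the hypothesis on $\SO(V)(\A)$ alone. (In Proposition \ref{prop:left}, the section $f'$ is determined by its restriction to $\SO(V)(\A_f)$.)

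The definition in \cite{Pol22} has three conditions. The non-constant coefficients are algebraic by Theorem \ref{thm:main}(1) and Remark \ref{rmk:compare}. The term $\varphi^\sharp$ has coefficient in $\lambda(1)\overline\Q=\pi^{-\ell}\zeta(\ell+1)\overline\Q$. The term $\varphi^\flat$ is a holomorphic Eisenstein form in signature $(2,n)$, to which the theorem and the remark apply again. Its constant coefficients lie in $\Gamma_\R(2\ell)\zeta(\ell)\overline\Q=\overline\Q$. The last assertion of the corollary is Theorem \ref{thm:exist} for $\kappa>2$ and for $\kappa=1$.
\end{proof}

\section{The Eisenstein series of level one}\label{sec:one}
We close with explicit formulas. Suppose that $V$ contains an even unimodular lattice $L=\bigoplus_i(\Z e_i\oplus\Z e_i^*)\oplus L'$, and that $\ell$ is even. Then $\kappa$ is even. Take $\chi=1$, and let $f$ be the spherical section with $f(1,s)=1$.

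\begin{theorem}
Suppose $\kappa>(r+3)/2$. Let $c(T)$ be the Fourier coefficients of the Siegel Eisenstein series of genus $r$, weight $\kappa$ and level one, with $c(0)=1$. Then $\varphi=E_\ell(\cdot,f,s_\ell)$ is a modular form, and
\[a_\varphi(\eta)(1)=\sum_{d}\det(d)^{\ell+p-2r-1}\,c\bigl(T(\eta d^{-1})\bigr).\]
The sum is over the integral matrices $d$ of positive determinant, modulo $\SL_r(\Z)$ on the left, with $\eta d^{-1}\in L'^r$.
\end{theorem}
\begin{proof}
In Proposition \ref{prop:unfold}(1), take $\rho$ spherical and $\Phi$ the characteristic function of $L^r\otimes\widehat\Z$. Then $\Phi$ is fixed by $\Sp_{2r}(\widehat\Z)$, and $\widehat\Phi$ is the characteristic function of $(L'^r\times M_{r,2r}(\Z))\otimes\widehat\Z$. Now apply Theorem \ref{thm:shimura} and \eqref{eq:coef}.
\end{proof}

\begin{remark}
Take $r=1$ and signature $(3,8k+3)$ with $k\ge1$. The theorem covers all even $\ell\ge4k+4$; for $\ell\ge8k+4$ these coefficients were computed in \cite{KY25}.

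For $\ell=4k+2$ the series is the lift of Hecke's Eisenstein series of weight two, whose constant term is $1-3/(\pi y)$. Hence $f'$, and with it $E^\natural$, is nonzero at $s_\ell$. Its degree is $s_\ell^*=4k+1$, so by Proposition \ref{prop:CT} the value is not a modular form. Thus the bound $\ell>n/2+1$ in Corollary \ref{cor:three} cannot be lowered in general.

For $\ell=4k$ we have $\kappa=0$, and the series is the lift of the constant function $1$. This is the minimal modular form of \cite{Pol22}, a nonzero Eisenstein form to the left of the center.
\end{remark}

\appendix
\section{Proof of multiplicity one}
In this appendix we prove Theorem \ref{thm:mult}. We first show that every generalized Whittaker function comes from a distribution on $V(\R)^r$, and then classify these distributions. All groups are taken over $\R$, and all vector spaces are complexified where necessary.

\subsection{The universal module}
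Let $\pi$ be the quotient of $U(\g)\otimes_{U(\mathfrak k)}\Hh$ by the relations \eqref{eq:D}, with its filtration $\pi_k$ by degree. Then $S^k(\p)\otimes\Hh$ maps onto $\pi_k/\pi_{k-1}$. The \emph{symbol} of an element of $S^k(\p)\otimes\Hh$ is the polynomial obtained by sending $v_j\wedge u_l$ to $(XY^t)_{jl}$ and $\xi$ to $\xi(X)$.

\begin{lemma}\label{lem:symbol}
The module $\pi$ is admissible. If an element of $S^k(\p)\otimes\Hh$ has nonzero image in $\pi_k/\pi_{k-1}$, then its symbol is nonzero at some point $(z,Y)$ with $z$ an isotropic frame.
\end{lemma}
\begin{proof}
Let $\Omega_i$ be the operator $\Omega$ acting on the $i$th factor and the last factor of $V_+^{\otimes k}\otimes\Hh^\vee$. Let $\mathcal C_k$ be the subspace on which every $\Omega_i$ equals $\ell$. By \eqref{eq:D}, a linear form on $\pi_k/\pi_{k-1}$ is a symmetric tensor in $\mathcal C_k\otimes V_-^{\otimes k}$.

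Each $\SO(V_+)$-summand of $\Hh^\vee$ has as a highest weight vector the evaluation $\ev_z$ at an isotropic frame, of weight $(\ell^r,0,\dots)$ for a Borel subgroup adapted to $z$. Tensor it with a summand of $V_+^{\otimes k}$ of highest weight $\lambda$. By the formula for the Casimir, the eigenvalues of $\sum_i\Omega_i$ on this tensor product are at most $\ell(\lambda_1+\dots+\lambda_r)$, with equality only on the Cartan product. Moreover $\lambda_1+\dots+\lambda_r\le k$, with equality only if the weight space lies in $\langle z\rangle^{\otimes k}$. Hence $\mathcal C_k$ lies in the span of the spaces $\langle z\rangle^{\otimes k}\otimes\ev_z$, and its highest weights have size $r\ell+k$. Each $K$-type of $\pi$ therefore occurs for only one $k$, so $\pi$ is admissible.

After symmetrizing, our linear forms lie in the span of the tensors $(zY^t)^{\otimes k}\otimes\ev_z$. Such a tensor evaluates the symbol at $(z,Y)$.
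\end{proof}

\begin{lemma}\label{lem:laplace}
Let $\eta$ be a frame with $T(\eta)\ge0$. Put $y_0=(2(\eta_+,\eta_+))^{-1/2}$ and $x_0=\eta y_0^{1/2}+iey_0^{-1/2}$. Suppose that $Q$ satisfies \eqref{eq:wt} and that its top degree part is nonzero at $x_0$. Then $\Lambda_{t\eta}(\phi_Q)\ne0$ for large $t$. In particular $\Wh_\eta\ne0$.
\end{lemma}
\begin{proof}
The matrix $(\eta_+,\eta_+)$ is positive definite, because $\langle\eta\rangle$ meets $V_-$ trivially. In \eqref{eq:bessel}, replace $\eta$ by $t\eta$ and $y$ by $y/t$. The exponent becomes $-\pi t\tr(y_0^{-2}y+y^{-1})$, and this trace is a proper function with a unique minimum at $y_0$. By Laplace's method, $\Lambda_{t\eta}(\phi_Q)$ is a positive number times $Q_{\mathrm{top}}(x_0)+o(1)$.

The $V_+$-component of $x_0$ is an isotropic frame, so $\xi(x_0)\ne0$ for some $\xi\in\Hh$. Thus $\Wh_{t\eta}(1)\neq0$ for large $t$, and $\Wh_\eta\ne0$ by \eqref{eq:Weq}.
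\end{proof}

Let $\Pi$ be the quotient of $\Ss(V(\R)^r)$ by the closed span of the images of the operators $L_{ab}$ and $\omega(k)-\det(k)^{-\kappa}$, $k\in K_{H,\infty}$. It is a smooth Fr\'echet representation of $G(\R)$ of moderate growth, and each $\Lambda_\eta$ factors through it. By Lemma \ref{lem:fock}, $\xi\mapsto\phi_\xi$ induces a map $\pi\to\Pi$.

\begin{proposition}\label{prop:glob}
This map identifies $\pi$ with the space of $K$-finite vectors in $\Pi$.
\end{proposition}
\begin{proof}
Since $\pi$ is admissible, it suffices to prove that the map has dense image and is injective.

For density, we show by induction on $\deg Q$ that the class of $\phi_Q$ is in the image. We may assume \eqref{eq:wt}. By the first fundamental theorem of invariant theory, $Q$ is then a sum of polynomials in $XY^t$ times polynomials $Q_0(X)$ with $Q_0(Xa)=\det(a)^\ell Q_0(X)$. Each $Q_0$ is congruent to an element of $\Hh$ modulo the entries of $X^tX$. Up to terms of lower degree and nonzero constants, multiplication by $(XY^t)_{jl}$ is the action of $v_j\wedge u_l$, and multiplication by $(X^tX)_{ab}$ is $L_{ab}$. This completes the induction.

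For injectivity, take a vector in $\pi_k$ that is not in $\pi_{k-1}$. Its image is the class of some $\phi_Q$, where $Q$ satisfies \eqref{eq:wt} and $Q_{\mathrm{top}}$ is a nonzero multiple of a symbol as in Lemma \ref{lem:symbol}. Since $p-r\ge r$, there is a frame $v$ in $V_+\cap V'(\R)$ with $(v,v)=\frac12$. Every isotropic frame in $V_+\otimes\C$ is equivalent to $z_0=v+ie_+$ under $\Or(V_+)\times\GL_r(\C)$. The purely imaginary frames are Zariski dense in $(V_-\otimes\C)^r$, and each is $\Or(V_-)$-equivalent to $ie_-y_0^{-1}$ for some $y_0>0$. So after translating our vector by $K$, we may assume $Q_{\mathrm{top}}(z_0,ie_-y_0^{-1})\ne0$.

Take $\eta=vy_0^{-1}$. The point $x_0$ of Lemma \ref{lem:laplace} is then $(z_0y_0^{-1/2},ie_-y_0^{-1/2})$, and $Q_{\mathrm{top}}(x_0)\neq0$ by \eqref{eq:wt}. Hence $\Lambda_{t\eta}(\phi_Q)\ne0$ for large $t$, and $\phi_Q$ is nonzero in $\Pi$.
\end{proof}

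\subsection{Whittaker distributions}
\begin{proof}[Proof of Theorem \ref{thm:mult}]
A generalized Whittaker function $F$ of type $\eta$ defines a $(\g,K)$-map from $\pi$ to the $(N,\psi_\eta)$-equivariant functions on $G(\R)$. Since $\pi$ is admissible, $F$ is $Z(\g)$-finite. By Harish-Chandra's theorem it has uniformly moderate growth. The Casselman--Wallach theorem \cite[Chapter 11]{Wal92} says that a $(\g,K)$-map from a Harish-Chandra module to a smooth Fr\'echet representation of moderate growth extends continuously to any globalization of the same kind. By Proposition \ref{prop:glob}, our map extends to $\Pi$. Thus $F(g)[\xi]=\Lambda(\omega(g)\phi_\xi)$ for an $(N,\psi_\eta)$-equivariant tempered distribution $\Lambda$ that factors through $\Pi$. We study $\Lambda$ in the variables $(x',w)$ of \eqref{eq:mixed}.

First, $\Lambda$ is determined by its restriction to the open set where $w$ has rank $r$. By \eqref{eq:mixed}, for $v\in V'$ the element $e_i\wedge v$ acts by $\sum_kw_{ik}\mathcal D_k(v)$, where the $\mathcal D_k(v)$ are differential operators in $x'$ alone, independent of $i$. Choose $\eta^*\in V'(\R)^r$ with $(\eta,\eta^*)=1$, and put
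\[\mathcal A=\sum_{\tau\in S_r}\sgn(\tau)\,(e_{\tau(1)}\wedge\eta_1^*)\cdots(e_{\tau(r)}\wedge\eta_r^*).\]
Then $\Lambda\circ\mathcal A=(2\pi i)^r\Lambda$. On the other hand, $\mathcal A$ is a sum of $r\times r$ minors of $w$ times operators in $x'$. So $\mathcal A^n\widehat\phi$ vanishes to order $n$ where $w$ has smaller rank. If $\Lambda$ is supported there, then $\Lambda\circ\mathcal A^n=0$ for $n$ larger than the order of $\Lambda$, and so $\Lambda=0$.

On the open set, $w\mapsto\beta\delta^t-\delta\beta^t$ is a submersion to the alternating matrices, with zero locus $w_0\Sp_{2r}(\R)\simeq N_H\backslash\Sp_{2r}(\R)$. Invariance under $Z$ says that its entries annihilate $\Lambda$. So for $\widehat\phi$ with compact support in $w$ inside the open set, $\Lambda(\phi)$ depends only on the function $(x',h)\mapsto\omega(h)\widehat\phi(x',w_0)$. On this function $n(v)$ acts through multiplication by $\psi(\tr(v,x'))$. Hence the coordinates of $x'-\eta$ annihilate $\Lambda$ as well, and
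\[\Lambda(\phi)=\int_{N_H\backslash\Sp_{2r}(\R)}\omega(h)\widehat\phi(\eta,w_0)\,c(h)\,dh\]
for a unique distribution $c$ with $c(\nn(b)h)=\psi(\tr Tb)c(h)$, where $T=T(\eta)$. As $\Lambda$ factors through $\Pi$, the distribution $c$ has weight $\kappa$ and is killed by the lowering operators. It therefore comes from a holomorphic function on the Siegel half-space, and so it is a multiple of $\ee_T$. This proves that the functions $F$ form a space of dimension at most one. With Lemma \ref{lem:laplace}, this settles the case $T\ge0$.

Finally, $c$ has moderate growth. Choose $\phi$ with $\widehat\phi(\eta,w_0)=1$, and multiply $\widehat\phi$ by a nonnegative bump function of $(w-w_0)/\varepsilon$ to obtain $\widehat\phi_\varepsilon$. Then
\[\Lambda(\omega(h)^{-1}\phi_\varepsilon)=\int\omega(h')\widehat\phi_\varepsilon(\eta,w_0)\,c(h'h)\,dh',\]
where $h'$ may be taken within $O(\varepsilon)$ of the identity. Take $\varepsilon$ to be a small multiple of a large negative power of $\|h\|$. By the formula for $\ee_T$, the ratio $\ee_T(h'h)/\ee_T(h)$ is then close to $1$. So the integral has absolute value $\gg\varepsilon^{D}|c(h)|$, with $D=\dim N_H\backslash\Sp_{2r}$. As $\Lambda$ is tempered, the left side is bounded by a power of $\|h\|$. This proves the moderate growth. If $T$ is not positive semidefinite, $\ee_T$ grows exponentially along a ray in $M_H$. Then $c=0$, and hence $F=0$.
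\end{proof}

\end{document}
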